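\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Exact entropy and correlations of dimers on the pyrochlore and other lattices in three or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the dimer problem on a class of lattices of arbitrary dimension that strictly contains the class solved by Dhar and Chandra. It includes the pyrochlore lattice when the activities of the three types of bonds obey $1/a=1/b+1/c$. There we find the free energy and the dimer-dimer and monomer-monomer correlations, and we extend the free energy to a family of activities with nonzero monomer density. With all activities equal, we obtain entropies above the largest possible in the earlier class, and a four-coordinated three-dimensional lattice whose entropy is an Onsager integral.
\end{abstract}

\maketitle

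Counting the dimer coverings of a lattice is one of the basic problems of statistical mechanics with hard-core constraints. On planar graphs it is solved by Pfaffians \cite{kasteleyn}, and it contains the planar Ising model \cite{fisher}. Classical dimer correlations also describe the ground states of quantum dimer models at their solvable points \cite{rk}, so that exact results on frustrated lattices bear on the theory of spin liquids.

Few such results exist in three dimensions. For the cubic lattice there are only estimates and bounds on the entropy \cite{he}. Priezzhev's spanning-tree method counts the coverings whose associated arrow pattern has no closed loop \cite{priezzhev}. Huse et al.\ argued that correlations on non-bipartite lattices generically decay exponentially \cite{huse}. A parity argument gives the entropy $\frac13\log2$ per site whenever each site is the common corner of two triangles \cite{misguich}, and a similar count holds for line graphs of graphs of degree at most three \cite{yan}. For corner-sharing tetrahedra this argument fails, because a tetrahedron can hold two dimers in three ways. Wildeboer et al.\ restore it on the checkerboard and related lattices by forbidding two of the three \cite{wildeboer}. For unrestricted coverings of pieces of the pyrochlore lattice, Dunkelberg recently proved divisibility by $3$ \cite{dunkelberg}.

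The work closest to ours is that of Dhar and Chandra \cite{dc}. They take disjoint lines and add ``red'' vertices, the $j$th of which forms triangles with $r_j$ edges of the lines, no edge being used twice. If one end of each line may stay uncovered, the number of coverings is $\prod_j r_j$. Here we show that this is a special case of a product formula that needs no lines, allows triangles to share edges, and admits monomers. Our main application is to the anisotropic pyrochlore lattice, with no covering forbidden, for which we know of no previous exact solution. We also solve an unweighted lattice for which the answer is not a product. The method adapts to dimers the decimation used for disorder solutions of spin models \cite{disorder}.

We begin with the simplest new example. Give each edge $jk$ an activity $w_{jk}$ and each site $j$ a monomer activity $m_j$. Let $Z$ be the sum, over sets of non-overlapping dimers, of the product of the activities of the dimers and of the uncovered sites. For $N$ sites we call $f=\lim N^{-1}\log Z$ the free energy per site. It is the entropy $C$ of dimer coverings if all $w_{jk}=1$ and $m_j=0$, except that, as in \cite{dc}, we put $m_j=1$ on one face. Changing $m_j$ on that face to another positive constant affects only a surface term.

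Take tetrahedra labelled $(\mathbf x,t)$, with $\mathbf x\in(\mathbb Z/L\mathbb Z)^{d-1}$, $L\ge2$ and $t=1,\dots,T$. Each has two lower sites $1,2$ and two upper sites $3,4$. Let $\mathbf e_t$ run cyclically through the $d-1$ unit vectors. Identify site $3$ of $(\mathbf x,t)$ with site $1$ of $(\mathbf x,t+1)$, and site $4$ of $(\mathbf x,t)$ with site $2$ of $(\mathbf x+\mathbf e_t,t+1)$. The resulting lattice ${\cal P}_d$ has $M=2L^{d-1}$ sites per layer. For $d=3$ the tetrahedra are arranged on a diamond lattice, and ${\cal P}_3$ is the pyrochlore lattice, with $t$ along a cubic axis. Our first example is ${\cal P}_d$ with the edge $12$ deleted from every tetrahedron. All its bulk sites have five neighbours.

Suppose that a site $v$ has monomer activity $h>0$ and just two neighbours, $j$ and $k$. Let $Y$ be the partition function with $v$ removed, and let $Y_j$, $Y_k$, $Y_{jk}$ be those with the indicated sites removed as well. Then
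\begin{equation}
Z=hY+w_{vj}Y_j+w_{vk}Y_k .
\end{equation}
On the other hand, adding $\delta_j,\delta_k,\delta_{jk}$ to $m_j,m_k,w_{jk}$ turns $Y$ into
\begin{equation}
Y'=Y+\delta_jY_j+\delta_kY_k+(\delta_j\delta_k+\delta_{jk})Y_{jk}.
\label{shift}
\end{equation}
Hence $Z=hY'$, where
\begin{equation}
\delta_j=\frac{w_{vj}}h,\quad \delta_k=\frac{w_{vk}}h,\quad
\delta_{jk}=-\frac{w_{vj}w_{vk}}{h^2}.
\label{site}
\end{equation}
Since $\delta_{jk}$ is negative, removing a site can cancel an edge between its neighbours.

In our example, give the bottom sites monomer activity $\sqrt2$. Removing sites $1$ and $2$ of a bottom tetrahedron yields a factor $2$. Sites $3$ and $4$ each acquire monomer activity $2/\sqrt2=\sqrt2$, and the activity of the edge $34$ becomes $1-\frac12-\frac12=0$. After a whole layer is removed, we have the original problem with one layer fewer. Therefore $Z=2^{N/2}$, and in every dimension
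\begin{equation}
C=\tfrac12\log2\approx0.347 .
\label{five}
\end{equation}
No lattice of \cite{dc} has so large an entropy. Those lattices have at least $\sum_j(r_j+1)$ sites, so their entropy is at most $\max_r(\log r)/(r+1)=\frac15\log4\approx0.277$, the maximum being over integers.

We now describe the general class. Start from any graph whose vertices are numbered so that each has at most two higher-numbered neighbours, which we call its successors. Choose arbitrary positive edge activities, and monomer activities $m_v\ge0$ that are positive at vertices with no predecessor. Define recursively
\begin{equation}
h_v=m_v+\sum_{u\to v}\frac{w_{uv}}{h_u},
\end{equation}
where the sum is over the predecessors of $v$. For each $v$ with two successors $j,k$, add a \emph{closing edge} $jk$ of activity $w_{vj}w_{vk}/h_v^2$. Parallel edges may be merged by adding their activities. The graph so obtained has
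\begin{equation}
Z=\prod_v h_v .
\label{product}
\end{equation}
To prove this, remove the vertices in increasing order. Each closing edge at $v$ belongs to a predecessor of $v$, and by Eq.~(\ref{site}) is cancelled when that predecessor is removed. So when its turn comes, $v$ has monomer activity $h_v$ and is joined only to its successors. Equation~(\ref{site}), with any missing edges given activity zero, then supplies the factor $h_v$.

To recover the result of \cite{dc}, number each line from its free end, where $m=1$, and number the red vertices last. Join each red vertex only to the earlier end of each of its $r_j$ edges. Then $h=1$ along the lines, the closing edges are the third sides of the triangles and have activity $1$, and $h=r_j$ at the red vertices. The weighted formula of \cite{dc} follows in the same way, with $h=\sqrt{z_0}$ on lines of activity $z_0$.

The single site $v$ may be replaced by any set $B$ of sites that has only two outside neighbours, $j$ and $k$. Let $Z_0>0$, $Z_j$, $Z_k$, $Z_{jk}$ be the total weights of the configurations of $B$ in which neither, only $j$, only $k$, or both are matched into $B$. Then $Z=Z_0Y+Z_jY_j+Z_kY_k+Z_{jk}Y_{jk}$, and Eq.~(\ref{shift}) gives $Z=Z_0Y'$ with
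\begin{equation}
\delta_j=\frac{Z_j}{Z_0},\quad \delta_k=\frac{Z_k}{Z_0},\quad
\delta_{jk}=\frac{Z_{jk}}{Z_0}-\frac{Z_jZ_k}{Z_0^2}.
\label{block}
\end{equation}
Whenever a graph can be exhausted by such steps, $Z$ is the product of the factors $Z_0$.

For instance, put an extra site in each tetrahedron of ${\cal P}_d$ and join it to the four corners. For $d=3$ this is the centred pyrochlore lattice, which occurs in a metal-organic framework \cite{nutakki}. Let $B$ consist of the centre and the two lower sites, the latter with monomer activity $h$. Then $Z_0=2h$, $Z_3=Z_4=h^2+3$ and $Z_{34}=4h$. For $h=\sqrt3$ we get $\delta_3=\delta_4=\sqrt3$ and $\delta_{34}=-1$, so the step can be repeated, and $C=\frac16\log12\approx0.414$. (This particular case also yields to a weighted parity argument.)

We may also stop after removing only some of the sites, and this leads to entropies of a different kind. In each plane $t=1,\dots,T$ take an $L\times L$ periodic square lattice. Call its sites hubs, and subdivide each edge by a midpoint site. For each hub $(x,y)$ add two red sites at $(x,y)\pm(\frac14,\frac14)$, each joined to its two nearest midpoints. Through each point $(x+\frac12,y+\frac12)$ draw a vertical line, with sites at heights $\frac12,1,\frac32,\dots,T+\frac12$ and a free lower end. In plane $t$, join the red site $(x+\frac14,y+\frac14)$ to the sites of this line at heights $t-\frac12$ and $t$. Join the red site $(x+\frac34,y+\frac34)$ to those at heights $t$ and $t+\frac12$. This is a connected three-dimensional lattice of corner-sharing squares and triangles, with coordination number four and seven sites per cell.

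Remove the lines from the bottom up, using Eq.~(\ref{site}) with $h=1$. The planes decouple, and every red site acquires monomer activity $1$. Within a plane, group each hub with its two red sites. Every midpoint must be matched into one of its two adjacent groups. If $n$ specified midpoints are matched into a group, the hub must take one of them, and each red site can take at most one of its two neighbours. Whichever midpoints are specified, the number of ways is $0,1,2,2,0$ for $n=0,1,2,3,4$. These numbers equal
\begin{equation}
\mathrm{Im}\,(1+i)^n=\sum_{s=\pm1}\frac{s}{2i}(1+is)^n .
\end{equation}
As in a weak-graph transformation \cite{wegner}, we introduce one spin $s$ per hub and sum over the two choices at each midpoint:
\begin{equation}
Z_{\rm plane}=\sum_{\{s\}}\prod_u\frac{s_u}{2i}
\prod_{\langle uv\rangle}(2+is_u+is_v).
\end{equation}
With $J=\frac14\log2$ we have
\begin{equation}
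2+is+is'=2^{5/4}\,e^{Jss'}\,e^{i\pi(s+s')/8}.
\end{equation}
The four phases at a hub multiply to $is_u$, and $is_u\cdot s_u/2i=\frac12$. Thus $Z_{\rm plane}$ is $2^{3L^2/2}$ times the partition function of the zero-field square-lattice Ising model with coupling $J$. The free energy per spin of the latter is $\log2$ plus half the average of $\log[\cosh^22J-\sinh2J\,(\cos\theta+\cos\phi)]$ over the two angles \cite{onsager}. Since $\cosh^22J=9/8$ and $\sinh2J=\sqrt2/4$,
\begin{equation}
C=\frac1{14}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{d\theta\,d\phi}{4\pi^2}
\log\left[36-8\sqrt2\,(\cos\theta+\cos\phi)\right].
\label{ising}
\end{equation}

We turn next to unequal activities on the full lattice ${\cal P}_d$. Let $B$ be the two lower sites of a tetrahedron, with current monomer activities $h_1,h_2$. Then
\begin{align}
Z_0&=h_1h_2+w_{12},& Z_{34}&=w_{13}w_{24}+w_{14}w_{23},\nonumber\\
Z_3&=w_{13}h_2+w_{23}h_1,& Z_4&=w_{14}h_2+w_{24}h_1.\nonumber
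\end{align}
By Eq.~(\ref{block}), the edge $34$ is cancelled if
\begin{equation}
w_{34}=\frac{w_{13}w_{14}h_2^2+w_{23}w_{24}h_1^2-w_{12}Z_{34}}{Z_0^2}.
\label{cond}
\end{equation}
We may therefore choose the monomer activities, and five of the six edge activities in each tetrahedron, with no translational symmetry. The only requirements are that $Z_0>0$ and that the right side be non-negative.

In particular, let $w_{12}=w_{34}=a$, $w_{13}=w_{24}=b$ and $w_{14}=w_{23}=c$ be positive constants, and let $m_j=m$ in the bulk. On the pyrochlore lattice, $a,b,c$ are the activities of the bonds perpendicular to the three cubic axes. Give the bottom sites monomer activity $h$, so that $Z_0=h^2+a$. Equation~(\ref{cond}), and the condition that the next layer inherit the same $h$, read
\begin{equation}
aZ_0^2=2bcZ_0-a(b+c)^2,\qquad h=m+\frac{(b+c)h}{Z_0}.
\end{equation}
For $1/a\ge1/b+1/c$ these are solved by $Z_0=(b+c)e^\gamma$, where $\gamma\ge0$ and
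\begin{align}
\cosh\gamma&=\frac{bc}{a(b+c)},\nonumber\\
m&=(1-e^{-\gamma})\sqrt{(b+c)e^\gamma-a}.
\end{align}
There are two sites per tetrahedron, so at this value of $m$ the monomer-dimer free energy is
\begin{equation}
f=\tfrac12\left[\log(b+c)+\gamma\right].
\label{md}
\end{equation}
Close packing corresponds to $\gamma=0$:
\begin{equation}
f=\tfrac12\log(b+c)\qquad\text{for}\qquad\frac1a=\frac1b+\frac1c .
\label{pyro}
\end{equation}

We now show that Eq.~(\ref{pyro}) also holds on a torus, where no site is uncovered, and we compute the correlations. Make $t$ periodic, with $T$ a multiple of $2(d-1)$. Scale the activities so that $b+c=1$. Then $a=bc$, and $a^2+b^2+c^2=D^2$ with $D=1-a$. Put $\sigma_j=+1$ if the dimer at $j$ lies in the tetrahedron above $j$, and $\sigma_j=-1$ otherwise. Summing over the dimers in one tetrahedron gives the following nonzero weights for $\sigma_1\sigma_2\to\sigma_3\sigma_4$:
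\begin{equation}
\begin{array}{ll}
{+}{+}\to{-}{-}:\ D^2,\qquad & {-}{-}\to{+}{+}:\ 1,\\
{+}{+}\to{+}{+}:\ a, & {-}{-}\to{-}{-}:\ a,\\
{+}{-}\to{-}{+}:\ b, & {-}{+}\to{+}{-}:\ b,\\
{+}{-}\to{+}{-}:\ c, & {-}{+}\to{-}{+}:\ c.
\end{array}
\end{equation}
Multiply each weight by $D^{(\sigma_3+\sigma_4-\sigma_1-\sigma_2)/4}$. These factors cancel on the torus, and both weights in the first row become $D$. The weights now form a symmetric stochastic matrix. This is the disorder condition of the eight-vertex model \cite{peschel}, and stochastic vertex models of this kind have been used to compute correlations on the square lattice \cite{casse}. The conditional means, given $\sigma_1$ and $\sigma_2$, are
\begin{gather}
\overline{\sigma_3}=-b^2\sigma_1-c^2\sigma_2,\qquad
\overline{\sigma_4}=-c^2\sigma_1-b^2\sigma_2,\nonumber\\
\overline{\sigma_3\sigma_4}=\sigma_1\sigma_2 .
\label{linear}
\end{gather}

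Write the layer transfer matrices in the basis of the products $\prod_{j\in S}\sigma_j$, and picture $S$ as a set of markers. By Eq.~(\ref{linear}) the number of markers is conserved. A marker that is alone in a tetrahedron crosses it along a $b$ edge with weight $-b^2$, or along a $c$ edge with weight $-c^2$. Two markers in the same tetrahedron cross it together with weight $1$.

In each layer the number of lone markers has the parity of $|S|$. As $T$ is even, every term in the trace is non-negative. The empty and the full set contribute $1$ each, so $Z\ge2$. Also $Z\le2^M$, because $Z$ is the trace of a stochastic matrix of size $2^M$. Restoring the scale,
\begin{equation}
2\le Z\,(b+c)^{-N/2}\le2^{N/T},
\end{equation}
which proves Eq.~(\ref{pyro}) as $T\to\infty$, uniformly in $L$.

Any other set $S$ produces a lone marker within $d$ layers of tetrahedra. Indeed, if it did not, the sets $A_t$ of doubly marked tetrahedra would have equal sizes and obey $A_{t+1}=A_t\cup(A_t+\mathbf e_t)$. They would then coincide and be invariant under all $d-1$ translations, and so be empty or full. On the other sets, therefore, a product of $d$ transfer matrices has absolute row sums at most $\kappa=b^2+c^2<1$, and only the empty and the full set survive as $T\to\infty$. These two contribute equally to averages, since multiplication by $\prod_j\sigma_j$ commutes with the transfer matrices, even when dimers are specified. The layers thus form a stationary Markov chain in which the $\sigma$'s of any one layer are independent and unbiased. We take $L\to\infty$ afterwards.

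It follows that the average of a product of $\sigma$'s in one layer times a product in a higher layer is the total weight of the marker histories joining the two sets. In particular,
\begin{equation}
G_{jk}\equiv\langle\sigma_j\sigma_k\rangle
=\sum_{\rm paths}(-b^2)^{n_b}(-c^2)^{n_c},
\label{G}
\end{equation}
where the paths from $j$ to $k$ rise at every step, and use $n_b$ and $n_c$ edges of the two types. Suppose that $b=c$, that $j$ is a lower site of $(\mathbf 0,t_0)$, and that $k$ is an upper site of $(\mathbf x,t_0+t)$. Counting the paths gives
\begin{equation}
G_{jk}=\left(-\tfrac14\right)^{t+1}\prod_{\mu=1}^{d-1}\binom{t_\mu}{x_\mu},
\end{equation}
where $t_\mu$ counts the occurrences of the $\mu$th unit vector among $\mathbf e_{t_0},\dots,\mathbf e_{t_0+t-1}$. On the pyrochlore lattice, $G$ vanishes outside a double pyramid, and along its axis $|G|\sim2^{-t}/\pi t$.

Now remove two distinct sites $j,k$, and let $Z(j,k)$ be the dimer partition function of the rest. A removed site acts as $\sigma=+1$ for the tetrahedron below it and as $\sigma=-1$ for the one above. The powers of $D$ introduced earlier leave a factor $\sqrt D$ there, which must be divided out. Removing $j$ therefore inserts the operator
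\[
1\mapsto\frac{1+\sigma_j}{2\sqrt D},\qquad
\sigma_j\mapsto-\frac{1+\sigma_j}{2\sqrt D}.
\]
Each insertion anticommutes with $\prod\sigma$, so the empty and the full set again contribute equally. Let $k$ be no lower than $j$. Carried down to the layer of $j$, the function $1+\sigma_k$ becomes $1+\sum_lG_{lk}\sigma_l$. After the second insertion, only the constant and the term $l=j$ have nonzero mean. Hence
\begin{equation}
\frac{Z(j,k)}{Z}=\frac{1-G_{jk}}{4D}.
\label{mono}
\end{equation}
This tends exponentially to $1/4D$, so the monomers are deconfined.

For the dimer correlations, let $n_{jk}$ be the occupation number of an edge, and let $[{+}{-}]$ be the indicator of $\sigma_1=+1$, $\sigma_2=-1$, and so on. The three pairings of a full tetrahedron have probabilities $a^2/D^2$, $b^2/D^2$ and $c^2/D^2$. The conditional means given $\sigma_1,\sigma_2$ are therefore
\begin{gather}
\overline{n_{12}}=\frac aD[{+}{+}],\qquad
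\overline{n_{34}}=\frac{a^2}D[{+}{+}]+a[{-}{-}],\nonumber\\
\overline{n_{13}}=\frac{b^2}D[{+}{+}]+b[{+}{-}].
\label{means}
\end{gather}
For $n_{14}$ replace $b$ by $c$. For $n_{24}$ and $n_{23}$, replace $[{+}{-}]$ by $[{-}{+}]$ in $\overline{n_{13}}$ and $\overline{n_{14}}$ respectively. The three types of edges are thus occupied with probabilities $a/4D$, $b(1+b^2)/4D$ and $c(1+c^2)/4D$, in agreement with Eq.~(\ref{mono}) for adjacent sites. The means given $\sigma_3,\sigma_4$ follow from the symmetry $1\leftrightarrow3$, $2\leftrightarrow4$, $\sigma\to-\sigma$.

Dimers in different tetrahedra of one layer are independent. If $\tau'$ lies $t\ge1$ layers above $\tau$, the Markov property lets us replace an occupation number in $\tau$ by its mean given the upper sites, and one in $\tau'$ by its mean given the lower sites. Every dimer-dimer correlation is then an explicit linear combination of $G$ and of the two-marker sum $\Pi(\tau,\tau')=\langle\sigma_3\sigma_4\sigma_{1'}\sigma_{2'}\rangle$, where primes refer to $\tau'$. For example,
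\begin{equation}
\langle n_{34}\,n_{1'2'}\rangle=\frac{a^2}{16D^2}
\Big[1-\sum_{j=3,4}\;\sum_{k=1',2'}G_{jk}+\Pi\Big].
\end{equation}
Two markers leaving a tetrahedron enter different ones, so they are alone in at least half of the $t-1$ intervening layers. Hence $|G|$ and $|\Pi|$ are both at most $\kappa^{t-1}$ here. All connected dimer-dimer correlations are $O(\kappa^t)$, and they vanish unless a rising path joins $\tau$ to $\tau'$.

For $b=c$ we can also sum $\Pi$. Let two independent walkers start at $\tau$ and move at each step to either of the two tetrahedra above, with probability $\frac12$. Both reach $\tau'$, displaced by $(\mathbf x,t)$, with probability $R(\tau,\tau')=4^{-t}\prod_\mu\binom{t_\mu}{x_\mu}^2$. As triangular matrices, $R=(1-F)^{-1}$, where $F$ is the probability of first meeting again at $\tau'$. Let $F_1$ be the one-step part of $F$. An unordered pair of paths that first meet after $t\ge2$ steps has probability $2\cdot4^{-t}$ for the walkers, and weight $16^{1-t}$ for the markers. Splitting each marker history at its meetings, we find for $\widetilde\Pi=4^t\Pi$, with $\Pi(\tau,\tau)=1$,
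\begin{equation}
\widetilde\Pi=[1-8(F-F_1)]^{-1}=[8R^{-1}+8F_1-7]^{-1}.
\end{equation}
Now sum over $\tau'$ with weight $z^t$, for $d=3$. Then $F_1$ becomes $z/2$. Writing $\rho_n=4^{-n}\binom{2n}n$, the matrix $R$ becomes
\[
R(z)=\sum_{t\ge0}\rho_{\lfloor t/2\rfloor}\rho_{\lceil t/2\rceil}z^t
=\frac{2}{\pi z}\left[(1+z)K(z)-E(z)\right],
\]
where $K$ and $E$ are the complete elliptic integrals of modulus $z$. Thus
\begin{equation}
\sum_{\tau'}(4z)^t\,\Pi(\tau,\tau')=\frac{R(z)}{8-(7-4z)R(z)} .
\end{equation}
Since $R(0)=1$ and $R$ diverges at $z=1$, this has a pole in $(0,1)$. The two markers form a bound state.

We stress that the pyrochlore solution holds only on the stated surfaces of activities. The isotropic point $a=b=c$ does not lie on them and remains unsolved, as does the cubic lattice. The restriction to two outside neighbours is essential to our argument. If a single site with three neighbours is treated as in Eq.~(\ref{site}), a term $-2\delta_j\delta_k\delta_lY_{jkl}$ is left over, and removing it would require a three-site interaction.

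\end{document}
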